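\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sat}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Toric orbifolds with torsion-free cohomology]{On the Existence of Toric Orbifolds with Torsion-Free Integral Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every simple polytope is the orbit space of a toric orbifold. We ask whether the orbifold can be chosen to be even, that is, to have torsion-free integral cohomology concentrated in even degrees. This is possible for all simple $n$-polytopes if and only if $n\le 3$. Our first main result gives, for each $n\geq 4$ and each finite abelian group $A$, a simple $n$-polytope which forces $A$ into the cohomology of every toric orbifold over it. Our second main result is a local-global principle for the torsion over a fixed polytope. It implies that every toric orbifold has the cohomology groups of a projective toric variety of the same combinatorial type, and that every torsion group which occurs does so with positive density. Finally, we show that duals of cyclic polytopes support even projective toric varieties in dimension $4$, but force torsion in dimensions $8$ and higher once they have enough facets.
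\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Following Bahri, Sarkar and Song \cite{BSS}, we say that a space is \emph{even} if its cohomology is free abelian and vanishes in odd degrees. Coefficients are integral unless they are displayed. The toric manifolds of Davis and Januszkiewicz \cite{DJ} are even, and their Betti numbers form the $h$-vector of the simple polytope which is their orbit space. However, in each dimension $n\geq 4$ there are simple polytopes which support no toric manifold \cite[1.22]{DJ}. This obstruction disappears if finite quotient singularities are allowed. Every simple polytope $Q$ supports toric orbifolds $X(Q,\lambda)$, and Poddar and Sarkar \cite{PS} showed that their rational cohomology has the expected form. The price is that torsion may appear. A toric orbifold is even exactly when its cohomology has no torsion.

Much work has gone into recognizing the even ones, starting from Kawasaki's theorem \cite{Ka} that all weighted projective spaces are even. Sufficient conditions on $\lambda$ were found in \cite{BSS,BNSS}, and necessary conditions by Kuwata, Masuda and Zeng \cite{KMZ}. Evenness is also the hypothesis under which the cohomology ring of a singular toric variety is described by piecewise polynomials \cite{BFR,Fr} and by the weighted Stanley--Reisner ring \cite{BSS}. All these results start from a given $\lambda$. Our aim is to settle the existence question behind them: \emph{does every simple polytope support an even toric orbifold?}

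We fix notation in Section \ref{sec_prelim}. In Section \ref{sec_cuts}, we isolate a degeneracy at a vertex of a polytope which produces torsion when the vertex is cut off, whatever vector is assigned to the new facet. Section \ref{sec_ramsey} contains the main step. It is a Ramsey theorem for $p$-adic labellings of planar point sets, and it makes this degeneracy unavoidable already in dimension four. In Section \ref{sec_forcing} we deduce our first main result.

\begin{theorem}\label{thm_main}
Let $n\geq 4$ and let $A$ be a finite abelian group. There is a simple $n$-polytope $Q$ such that $H^{2n-3}(X)$ has a subgroup isomorphic to $A$ for every toric orbifold $X$ over $Q$.
\end{theorem}

In particular, the conclusion holds for every complete toric variety whose fan is combinatorially equivalent to the normal fan of $Q$. So torsion can be forced by the combinatorial type alone.

The closest relatives of our Ramsey theorem concern finite colourings of points. Chen, Pach, Szegedy and Tardos \cite{CPST} found monochromatic rectangles in random planar sets, and Dobbins and Lee \cite{DL} found monochromatic facets in polytopes of dimension at least five. In our situation the colours belong to \emph{pairs} of points, and the proof depends on the ultrametric which produces them.

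In Section \ref{sec_local_global}, we show that different primes do not interact, and that projectivity imposes no further condition. A \emph{projective toric variety over} $Q$ means one whose polytope is combinatorially equivalent to $Q$. We write $\tau(X)$ for the graded torsion subgroup of $H^*(X)$, and $A_p$ for the $p$-primary part of a finite abelian group $A$.

\begin{theorem}\label{thm_local_global}
Let $Q$ be a simple $n$-polytope with $m$ facets, and let $A$ be a finite graded abelian group. The following are equivalent.
\begin{enumerate}
\item For each prime $p$, some toric orbifold $X$ over $Q$ has $\tau(X)_p\cong A_p$.
\item Some projective toric variety $X$ over $Q$ has $\tau(X)\cong A$.
\item The integer $n\times m$ matrices $\lambda$ with $\tau(X(Q,\lambda))\cong A$ have positive density.
\end{enumerate}
If $A=0$, the condition in \textup{(1)} holds automatically for $p\geq m$.
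\end{theorem}

The density is given by an Euler product; see Theorem \ref{thm_density}. Every simple polytope of dimension at most three supports a toric manifold, by the four colour theorem \cite[1.21]{DJ}. Hence the two theorems have the following consequences.

\begin{corollary}
\begin{enumerate}
\item Every toric orbifold has the same integral cohomology groups as a projective toric variety over the same polytope.
\item All simple $n$-polytopes support even toric orbifolds if and only if $n\leq 3$. In that case they all support even projective toric varieties.
\end{enumerate}
\end{corollary}

In Section \ref{sec_cyclic} we return to the examples of Davis and Januszkiewicz. Let $Q_n(m)$ be the dual of the cyclic $n$-polytope with $m$ vertices. It supports no toric manifold when $n\geq4$ and $m\geq 2^n$. Whether singularities help depends on the dimension.

\begin{theorem}\label{thm_cyclic}
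\begin{enumerate}
\item For every $m\geq5$, there is an even projective toric variety over $Q_4(m)$.
\item Let $n\geq 8$ and let $p$ be a prime. If $m$ is sufficiently large, then the cohomology of every toric orbifold over $Q_n(m)$ has $p$-torsion.
\end{enumerate}
\end{theorem}

Some questions remain. We do not know what happens to $Q_n(m)$ for $n=5,6,7$. We also do not know whether the second part of Theorem \ref{thm_cyclic} extends to all neighbourly polytopes, in which case the Betti numbers alone could force torsion. Finally, our $4$-dimensional examples come from a counting argument and are very large, and it would be interesting to have a small one.

\section{Toric orbifolds and retraction sequences}\label{sec_prelim}

In this section, we recall the construction of toric orbifolds and collect the facts about their torsion that we shall use.

\subsection{Toric orbifolds}
Let $Q$ be a simple $n$-polytope with facets $F_1,\dots,F_m$, and put $N=\Z^n$ and $T=\R^n/N$. An \emph{$\mathcal R$-characteristic function} is an integer $n\times m$ matrix $\lambda$ whose columns $\lambda_i$ satisfy
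$$D_v(\lambda):=\det(\lambda_i\mid v\in F_i)\neq 0\quad\text{for every vertex } v.$$
For a face $E$, let $N_E$ be the intersection of $N$ with the real span of $\{\lambda_i\mid E\subset F_i\}$. Let $T_E\subset T$ be the corresponding subtorus, and put $L_E=N/N_E$. The toric orbifold $X=X(Q,\lambda)$ is obtained from $T\times Q$ by dividing out $T_E$ over the relative interior of each face $E$. We denote the orbit map by $\pi\colon X\to Q$.

The space $\pi^{-1}(E)$ is a toric orbifold over $E$ with lattice $L_E$. Its \emph{primitive characteristic vectors} are the primitive vectors along the images of those $\lambda_j$ for which $E\cap F_j$ is a facet of $E$. The rational cohomology of $X$ vanishes in odd degrees, and its Betti numbers depend only on $Q$. For these facts see \cite{PS,BSS}. A complete toric variety whose fan has the combinatorial type of the normal fan of $Q$ is homeomorphic to $X(Q,\lambda)$, where the $\lambda_i$ generate its rays \cite[Theorem 1.1]{Fr}.

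Let $q$ be a power of a prime $p$, and let $\Z_p$ denote the $p$-adic integers. For a linearly independent set $S\subset\Q_p^n$, we write
$$\sat{S}_q\subset(\Z/q)^n$$
for the image of $\operatorname{span}(S)\cap\Z_p^n$. It is a free summand of rank $|S|$. We abbreviate $\sat{\lambda_i\mid i\in I}_q$ to $\sat{I}_q$. If $E=\bigcap_{i\in I}F_i$, then $\sat I_q$ is the image of $N_E$.

\begin{lemma}\label{lem_stable}
A sufficiently small $p$-adic perturbation of $S$ is linearly independent and defines the same subgroup $\sat S_q$.
\end{lemma}
\begin{proof}
Regard $S$ as a matrix, and choose a square matrix $B$ such that the columns of $SB$ form a basis of $\operatorname{span}(S)\cap\Z_p^n$. If $S'$ is close to $S$, then $S'B$ is integral and congruent to $SB$ modulo $q$. So its columns also form a basis of a direct summand.
\end{proof}

Let $C_E$ be the quotient of $L_E$ by the subgroup generated by the primitive characteristic vectors of $E$. For $E=\bigcap_{i\in I}F_i$ of positive dimension, $|C_E|$ is prime to $p$ if and only if the subspaces $\sat{I\cup\{j\}}_p$ span $\F_p^n$, where $E\cap F_j$ runs through the facets of $E$.

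\begin{proposition}[{\cite[Sections 2 and 5]{KMZ}}]\label{prop_KMZ}
Let $E$ be a face of dimension $d\geq2$.
\begin{enumerate}
\item There is an isomorphism $H^{2d-1}(\pi^{-1}(E))\cong C_E$.
\item If $H^*(X)$ has no $p$-torsion, then $|C_E|$ is prime to $p$.
\end{enumerate}
\end{proposition}

\subsection{Retraction sequences}
A \emph{retraction sequence} \cite{BSS} amounts to an ordering $b_1,\dots,b_\ell$ of the vertices of $Q$ such that, for each $k$, there is a largest face $E_k$ among those containing $b_k$ and none of $b_1,\dots,b_{k-1}$. Listing the vertices by decreasing value of a generic linear functional gives such an ordering. In particular, any vertex can be taken as $b_\ell$.

Let $B_k$ be the union of the faces which contain none of $b_1,\dots,b_{k-1}$, and put $Y_k=\pi^{-1}(B_k)$. Then $Y_k\setminus Y_{k+1}\cong\C^{d_k}/G_k$, where $d_k=\dim E_k$ and $G_k$ is a finite group of diagonal matrices. Its order $g_k$ is the index in $L_{E_k}$ of the subgroup generated by the primitive characteristic vectors of $E_k$ at $b_k$. This number divides $D_{b_k}(\lambda)$, and it equals $1$ if $d_k\leq1$; see \cite[Section 4]{BSS} and \cite[Section 4.1]{BNSS}. The next lemma follows the proof of \cite[Theorem 1.1]{BNSS}, keeping track of exponents.

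\begin{lemma}\label{lem_exponent}
The group $\tau(X)$ is annihilated by $g_1\cdots g_{\ell-1}$. In particular, $\tau(X)_p=0$ if $p$ divides $D_v(\lambda)$ for at most one vertex $v$.
\end{lemma}
\begin{proof}
The group $H^j_c(\C^{d_k}/G_k)$ is infinite cyclic for $j=2d_k$. In other degrees it is annihilated by $g_k$, by the transfer. Consider the exact sequence
$$H^{j-1}(Y_{k+1})\to H^j_c(\C^{d_k}/G_k)\to H^j(Y_k)\to H^j(Y_{k+1}).$$
By descending induction, the odd cohomology of each $Y_k$ is finite. Hence the kernel of the last map is either infinite cyclic or annihilated by $g_k$. The first claim follows by induction, since $Y_\ell$ is a point. For the second, take the exceptional vertex as $b_\ell$.
\end{proof}

\section{Vertex cuts and torsion}\label{sec_cuts}

Throughout this section, $P$ is a simple $n$-polytope with $n\geq4$, and $Q$ is obtained from $P$ by cutting off all its vertices. The new facets $\Delta_v$ are disjoint simplices. We identify the faces of $P$ of positive dimension with their remnants in $Q$. Let $\lambda$ be an $\mathcal R$-characteristic function on $Q$, and put $X=X(Q,\lambda)$.

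\begin{definition}
A vertex $v$ of $P$ is \emph{$q$-degenerate} if there is a subgroup $\Gamma\cong(\Z/q)^2$ of $N/qN$ which lies in the image of $N_E$ for every $2$-dimensional face $E$ of $P$ through $v$.
\end{definition}

Notice that this condition does not involve the vector assigned to $\Delta_v$.

\begin{lemma}\label{lem_cut}
If $v$ is $q$-degenerate, then $q$ divides $|C_{\Delta_v}|$.
\end{lemma}
\begin{proof}
Write $\Delta=\Delta_v$ and $L=L_\Delta$. The kernel of $N/qN\to L/qL$ is cyclic, whereas $(q/p)\Gamma$ is not. Hence some element of $\Gamma$ has an image of order $q$. We represent this image by $\gamma\in L\setminus pL$.

For an edge $e$ of $\Delta$, let $u_e\colon L\to L_e\cong\Z$ be the projection. The edge $e$ lies in a $2$-dimensional face of $P$ through $v$, so $u_e(\gamma)\equiv0\pmod q$.

Now fix a vertex of $\Delta$. Let $\beta_1,\dots,\beta_{n-1}\in L$ be the primitive characteristic vectors of $\Delta$ there, and let $g$ be the index of the subgroup they generate. The edges at this vertex give surjections $u_1,\dots,u_{n-1}\colon L\to\Z$ with $u_i(\beta_j)=0$ for $i\neq j$. Since $gL$ lies in the span of the $\beta_j$, the integer $u_i(\beta_i)$ divides $g$. Therefore
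$$g\gamma=\sum_i\frac{g}{u_i(\beta_i)}\,u_i(\gamma)\,\beta_i\in qL,$$
and $q$ divides $g$. As $\Delta$ is a simplex, any $n-1$ of its $n$ facets meet in a vertex. So $q$ divides all maximal minors of the matrix of its primitive characteristic vectors. Their greatest common divisor is $|C_\Delta|$.
\end{proof}

Only a bounded amount of this torsion can be lost in passing to $X$.

\begin{proposition}\label{prop_cuts}
Let $a,r\geq1$ and $q=p^{an}$. If $P$ has at least $r+\binom n2$ vertices which are $q$-degenerate, then $H^{2n-3}(X)$ contains $(\Z/p^a)^r$.
\end{proposition}
\begin{proof}
Put $s=\binom n2$, and let $Y$ be the disjoint union of all the $\pi^{-1}(\Delta_v)$. The group $C_{\Delta_v}$ is generated by $n-1$ elements. By Lemma \ref{lem_cut}, it has an element of order $p^a$ when $v$ is $q$-degenerate. So Proposition \ref{prop_KMZ} gives a subgroup $G\cong(\Z/p^a)^{r+s}$ of $H^{2n-3}(Y)$.

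Let $U\subset X\setminus Y$ be the preimage of the interior of $Q$ together with the relative interiors of the facets coming from $P$. Its complement in $X\setminus Y$ has dimension $2n-4$, so $H^{2n-2}(X,Y)\cong H_c^{2n-2}(U)$. In the exact sequence
$$H^{2n-2}_c(T^n\times\R^n)\to H_c^{2n-2}(U)\to\bigoplus H_c^{2n-2}(T^{n-1}\times\R^{n-1}),$$
the first group is $\Z^s$ and the last is free. Hence every finite subgroup of $H^{2n-2}(X,Y)$ is generated by $s$ elements.

By the theorem on elementary divisors, the kernel of $G\to H^{2n-2}(X,Y)$ therefore contains $(\Z/p^a)^r$. This kernel lies in the image of the finite group $H^{2n-3}(X)$. The result follows, because every subquotient of a finite abelian group is isomorphic to a subgroup.
\end{proof}

\begin{example}
Let $P=Q_6(m)$. Any three of the pairs $\{2i-1,2i\}$ define a vertex of $P$, and each $2$-face through that vertex lies in both facets of one of the pairs. So the vertex is $q$-degenerate if the three subgroups $\sat{2i-1,2i}_q$ coincide. There are at most $q^{12}$ such subgroups, and the pigeonhole principle proves Theorem \ref{thm_main} for $n=6$. The argument needs three pairs, so it is not available in dimensions four and five.
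\end{example}

\section{A Ramsey theorem for planar point sets}\label{sec_ramsey}

In this section we fix $n\geq1$ and a prime power $q=p^k$ with $k\geq1$.

A finite set $S\subset\Z^2$ is \emph{generic} if no two of its points lie on a horizontal or vertical line. A \emph{diamond} in $S$ is a set of four points whose closed bounding rectangle contains no other point of $S$, and has a different one of the four points on each side.

Let $\xi\colon S\to\Z_p^n$ be injective. For distinct $u,v\in S$, let $\nu(u,v)$ be the exponent of the largest power of $p$ dividing $\xi_v-\xi_u$, and define the \emph{direction}
$$d(u,v)=p^{-\nu(u,v)}(\xi_v-\xi_u)\bmod q\ \in(\Z/q)^n.$$

\begin{definition}
A subset of $S$ is \emph{aligned} if all its pairs satisfy $\nu(u,v)\geq k$ and have the same direction up to sign.
\end{definition}

\begin{theorem}\label{thm_ramsey}
There is a generic set $S\subset\Z^2$ such that every injective map $\xi\colon S\to\Z_p^n$ has an aligned diamond.
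\end{theorem}

We obtain $S$ from a network of random switches. There are too many maps $\xi$ for a direct union bound, even if only their directions are counted. Instead, we extract from $\xi$ a short certificate. It allows us to predict an aligned quadruple at many switches before they are set, provided that the network is read in the right one of its two directions.

\subsection{The network}
Put
$$c=(2k+2)(3q^n+1)+1,\qquad t=p^{4cn}.$$
Let $h$ be a large integer, and put
$$M=t^h,\qquad \alpha=\lceil h^{1/2}\rceil,\qquad r=\lceil h^{1/4}\rceil.$$
All estimates refer to $h\to\infty$, with $n$ and $q$ fixed.

A \emph{switch of stage $i$} is a word of length $h$ in the alphabet $\{0,\dots,t-1\}$ whose $i$-th letter is left blank. There are $hM/t$ switches in all. A \emph{setting} $\omega$ assigns a permutation of the alphabet to each switch.

A setting determines $M$ \emph{wires}, which we name by their initial words $y_1\dots y_h$. At stage $i=1,\dots,h$, a wire enters the switch obtained by blanking the $i$-th letter of its current word. This \emph{input letter} $y_i$ is then replaced by its image $x_i$ under the permutation of the switch. We identify the wire with the point
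$$\Big(\sum_j x_jt^{h-j},\ \sum_j y_jt^{j-1}\Big)\in\Z^2.$$
These points form a generic set $S_\omega$. The construction has the following properties.

\begin{enumerate}
\item[(N1)] Each switch carries $t$ wires, one for each input letter. Their names depend only on the permutations of earlier stages.
\item[(N2)] Two wires meet in at most one switch.
\item[(N3)] For any four input letters of a switch, there is a permutation of that switch which makes the corresponding wires a diamond, whatever the other permutations are.
\item[(N4)] Reversing the order of the stages and of the letters, and inverting all permutations, is an involution on the set of settings. It reflects $S_\omega$ in the diagonal.
\end{enumerate}

Properties (N1) and (N4) are immediate. For (N2), two wires which meet at stage $i$ have different $i$-th letters from then on. For (N3), the wires of a switch of stage $i$ are those with prescribed values of $x_1,\dots,x_{i-1}$ and $y_{i+1},\dots,y_h$. They are therefore exactly the points of $S_\omega$ in a certain rectangle, where they are ordered horizontally by $x_i$ and vertically by $y_i$. It suffices to send the four letters, taken in increasing order, to $1,0,3,2$.

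\subsection{Frames}
Fix $\omega$ and an injective map $\xi\colon S_\omega\to\Z_p^n$. A \emph{ball of level $j$} is a class of wires under congruence of $\xi$ modulo $p^j$. It splits into at most $p^n$ balls of level $j+1$, which we call its \emph{children}. Choose a linear order $\prec$ on the wires in which every ball is an interval, and the last child of each ball is a largest one. This is the heavy path device of Sleator and Tarjan \cite{ST}.

If $v$ lies strictly between $u$ and $w$, then
\begin{align}
\nu(u,w)&=\min\{\nu(u,v),\nu(v,w)\},\label{eq_min}\\
d(u,w)&=p^{\nu(u,v)-\nu(u,w)}d(u,v)+p^{\nu(v,w)-\nu(u,w)}d(v,w).\label{eq_add}
\end{align}
Moreover, for each wire $z$ we have
\begin{equation}\label{eq_light}
\big|\{\nu(z,w)\mid w\succ z\}\big|\leq\log_2M.
\end{equation}
Indeed, if $j$ belongs to this set, then the ball of level $j+1$ containing $z$ is not a last child, so it has at most half the size of its parent.

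\begin{lemma}\label{lem_reduce}
Without changing the order or the aligned sets, we may assume that $\nu(u,v)\leq kM$ for all $u\neq v$.
\end{lemma}
\begin{proof}
List the wires as $v_1\prec\dots\prec v_M$, and write $\xi_{v_{i+1}}-\xi_{v_i}=p^{\nu_i}a_i$ with $a_i\notin p\Z_p^n$. Arrange the distinct numbers among $0,\nu_1,\dots,\nu_{M-1}$ in increasing order. Keeping $0$ fixed, shorten to $k$ each gap which is longer than $k$. This replaces $\nu_i$ by a number $\nu_i'\leq kM$. Put $\xi'_{v_j}=\sum_{i<j}p^{\nu_i'}a_i$. By \eqref{eq_min} and \eqref{eq_add}, the map $\xi'$ has the same directions as $\xi$, and its valuations are the shortened ones. In particular, the balls and the conditions $\nu(u,v)\geq k$ are unchanged.
\end{proof}

Two wires are \emph{neighbours} if they meet in a switch. We call the wires after $v$ its side $+$, and those before $v$ its side $-$. On each side, we number the neighbours of $v$ from the nearest to the farthest in the order $\prec$. The first $2\alpha$ on each side are said to be \emph{close to} $v$.

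\begin{lemma}\label{lem_sample}
For large $h$, there is a set $Z$ of at most $3M/r$ wires with the following properties.
\begin{enumerate}
\item Every interval of $r$ wires meets $Z$.
\item If $v$ has more than $2\alpha$ neighbours on the side $\varepsilon$, then one of those numbered $\alpha+1,\dots,2\alpha$ belongs to $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take every $r$-th wire, and also take each wire independently with probability $1/r$. Then add one wire for each failure of (2). The expected size is at most $2M/r+2Me^{-\alpha/r}\leq3M/r$.
\end{proof}

In the situation of (2), we choose such a neighbour and call it the \emph{pointer} $z^\varepsilon(v)$. A \emph{frame} for $\omega$ consists of an injective map $\xi$ satisfying the bound of Lemma \ref{lem_reduce}, together with an order, a set $Z$ and pointers as above.

A switch is \emph{exceptional} if one of its wires is close to another. There are at most $4\alpha M$ exceptional switches. Every other switch has the following property.
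\begin{equation}\tag{$*$}\label{eq_star}
\parbox{0.85\textwidth}{If $u$ and $v$ pass through the switch, and $v$ is on the side $\varepsilon$ of $u$, then $z^\varepsilon(u)$ exists, lies strictly between $u$ and $v$, and does not pass through the switch.}
\end{equation}

A sequence of wires is \emph{$\varepsilon$-monotone} if each term lies on the side $\varepsilon$ of the preceding one.

\begin{definition}
A switch is \emph{early} if it is not exceptional and, for some $\varepsilon$, it carries an $\varepsilon$-monotone sequence $u_1,\dots,u_{c+1}$ such that
\begin{enumerate}
\item the numbers $\nu(u_a,u_{a+1})$ are strictly increasing, and
\item for $a\leq c$, the wire $u_a$ meets $z^\varepsilon(u_a)$ at an earlier stage.
\end{enumerate}
A \emph{late} switch is defined in the same way, with a later stage in (2).
\end{definition}

\begin{lemma}\label{lem_early}
Every switch which is not exceptional is early or late.
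\end{lemma}
\begin{proof}
Let $S_1$ be the set of its $t$ wires. Given $S_a$, let $\nu_a$ be the least value of $\nu$ on its pairs. The balls of level $\nu_a+1$ divide $S_a$ into at least two and at most $p^n$ parts. Let $S_{a+1}$ be a largest part, and choose $u_a\in S_a\setminus S_{a+1}$. Since $t=p^{4cn}$, this can be done for $a=1,\dots,4c$.

The $\nu_a$ are strictly increasing, and $\nu(u_a,u_b)=\nu_a$ for $a<b$. The set $S_{a+1}$ lies on one side of $u_a$. Keeping $2c$ indices for which this is the same side $\varepsilon$, we obtain an $\varepsilon$-monotone sequence. By \eqref{eq_star}, each of its first $2c-1$ terms meets its pointer at another stage. Either $c$ of these stages are earlier or $c$ of them are later. We keep the corresponding terms and the last term.
\end{proof}

\subsection{Certificates}
Fix a frame. For $z\in Z$, put
$$\Lambda(z)=\{\nu(z,w)\mid w\in Z,\ w\succ z\}.$$
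For an integer $j$, let $[j]$ be the point of the interval $[-k,k]$ nearest to $j$.

\begin{lemma}\label{lem_surrogate}
Let $z=z^\varepsilon(u)$, and suppose that $Z$ has an element on the side $\varepsilon$ of $z$. Then there is an integer $\hat\nu$, at distance at most $k$ from an element of $\Lambda(z)$, such that
$$[\hat\nu-\nu(z,w)]=[\nu(u,z)-\nu(z,w)]$$
for all $w\in Z$ on the side $\varepsilon$ of $z$.
\end{lemma}
\begin{proof}
Suppose that $\varepsilon=+$. Then the numbers $\nu(z,w)$ in question are the elements of $\Lambda(z)$. If $\nu(u,z)$ is within $k$ of one of them, take $\hat\nu=\nu(u,z)$. Otherwise, move $\nu(u,z)$ towards a nearest one until the distance is $k$.

Suppose that $\varepsilon=-$. At least $\alpha$ wires lie between $z$ and $u$. So the ball of level $\nu(u,z)$ which contains them has a last child with at least $\alpha/p^n\geq r$ wires, when $h$ is large. This child contains some $w\in Z$. It does not contain $z$, because $u$ lies in a later child than $z$. Hence $\nu(u,z)=\nu(z,w)\in\Lambda(z)$, and we take $\hat\nu=\nu(u,z)$.
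\end{proof}

The \emph{certificate} of the frame consists of the following data.
\begin{enumerate}
\item[(C1)] The names of the wires of $Z$ in increasing order, and the values of $\nu$ and $d$ on consecutive pairs.
\item[(C2)] The set of exceptional switches.
\item[(C3)] For each name $u$ and sign $\varepsilon$, whether $z=z^\varepsilon(u)$ exists. If it does, we record the stage at which $u$ meets $z$, the input letter of $z$ at that stage, and $d(u,z)$. When Lemma \ref{lem_surrogate} applies, we write $\hat\nu=e+j$ with $e\in\Lambda(z)$ and $|j|\leq k$, and we record $j$ and the rank of $e$ in $\Lambda(z)$.
\end{enumerate}
By \eqref{eq_min} and \eqref{eq_add}, the data (C1) determine $\nu$ and $d$ on all pairs in $Z$, and hence all the sets $\Lambda(z)$.

\begin{lemma}\label{lem_count}
The number of certificates, taken over all settings and all frames, is $\exp(o(hM))$.
\end{lemma}
\begin{proof}
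The list (C1) has at most $3M/r$ entries, each with at most $M(kM+1)q^n$ values. This gives $\exp(O(h^{3/4}M))$ possibilities. In (C2) we choose at most $4\alpha M$ out of fewer than $hM$ objects, which can be done in $\exp(O(\alpha M\log h))$ ways. By \eqref{eq_light}, each of the $2M$ entries of (C3) has $O(h^2)$ values.
\end{proof}

\begin{lemma}\label{lem_rule}
There is a rule which takes a certificate and the permutations of the stages before $i$, marks some switches of stage $i$, and selects four input letters at each marked switch. If the data come from a setting with a frame, then every early switch is marked, and the four selected wires at each marked switch are aligned.
\end{lemma}
\begin{proof}
The rule marks nothing if one of the steps below cannot be carried out. So we may assume that the data come from a setting with a frame.

Consider a switch of stage $i$ which is not exceptional. By (N1), the data determine the names of its wires. If one of them meets a pointer at an earlier stage, then (C3) and (N1) determine the name of that pointer, and hence its position in the list (C1).

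A \emph{witness} is a sign $\varepsilon$ and a sequence $u_1,\dots,u_c$ of wires of the switch with the following properties. Each $u_a$ meets $z_a:=z^\varepsilon(u_a)$ at an earlier stage. The sequence $z_1,\dots,z_c$ is $\varepsilon$-monotone. With $w=z_c$, the numbers $\mu_a=\nu(z_a,w)$ satisfy
\begin{equation}\label{eq_witness}
\mu_a<\mu_{a+2}\qquad\text{whenever } a+2<c.
\end{equation}
The witnesses can be listed from the data.

An early switch has a witness. Indeed, take $u_1,\dots,u_{c+1}$ as in the definition. By \eqref{eq_star}, the sequence $u_1,z_1,u_2,\dots,z_c,u_{c+1}$ is $\varepsilon$-monotone. By \eqref{eq_min}, we have $\nu(u_a,w)=\nu(u_a,u_{a+1})$ for $a<c$. Therefore
$$\mu_a\leq\nu(u_{a+1},w)<\nu(u_{a+2},w)\leq\mu_{a+2}\qquad(a+2<c).$$

Conversely, take any witness. By \eqref{eq_star}, the $u_a$ are in the same order as their pointers, and $u_1,z_1,\dots,u_c,z_c$ is $\varepsilon$-monotone. Hence
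$$\mu_{a-1}\leq\nu(u_a,w)\leq\mu_a\qquad(1<a<c).$$
Let $a$ run through the $3q^n+1$ positive multiples of $2k+2$ which are smaller than $c$. By \eqref{eq_witness}, the corresponding numbers $\nu(u_a,w)$ are at least $k$, and they increase in steps of at least $k$. Four of these indices have the same direction $d(u_a,w)$. If $a<b$ are two of them, the identity
$$\xi_{u_b}-\xi_{u_a}=(\xi_w-\xi_{u_a})-(\xi_w-\xi_{u_b})$$
shows that $\nu(u_a,u_b)=\nu(u_a,w)\geq k$ and $d(u_a,u_b)=d(u_a,w)$. So these four wires are aligned.

It remains to see that they can be found from the data. Since $z_a$ lies between $u_a$ and $w$, formula \eqref{eq_add} expresses $d(u_a,w)$ in terms of $d(u_a,z_a)$, $d(z_a,w)$ and $[\nu(u_a,z_a)-\mu_a]$. All three are determined by (C1), (C3) and Lemma \ref{lem_surrogate}.

The rule marks each switch which is not exceptional and has a witness. It selects the lexicographically first quadruple of input letters obtained in this way.
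\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ramsey}]
Let $\Omega$ be the set of all settings. Let $\Omega_{\rm e}$ consist of those which admit a frame with no aligned diamond and with at least $hM/(3t)$ early switches. Define $\Omega_{\rm l}$ in the same way, using late switches. By (N4), we have $|\Omega_{\rm e}|=|\Omega_{\rm l}|$.

For large $h$, fewer than one third of the switches are exceptional in any frame. So Lemmas \ref{lem_reduce}, \ref{lem_sample} and \ref{lem_early} show that $\omega\in\Omega_{\rm e}\cup\Omega_{\rm l}$ whenever $S_\omega$ fails the conclusion of the theorem. It therefore suffices to prove that $|\Omega_{\rm e}|<|\Omega|/2$.

Fix a certificate. Choose $\omega$ uniformly at random, revealing one switch at a time in the order of the stages, and apply the rule of Lemma \ref{lem_rule}. Say that a marked switch \emph{succeeds} if it receives the permutation which (N3) provides for its selected letters. Given everything revealed before, this has probability $1/t!$. Hence the probability that at least $hM/(3t)$ switches are marked and none succeeds is at most $(1-1/t!)^{hM/(3t)}$.

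Each $\omega\in\Omega_{\rm e}$ belongs to this event for the certificate of its frame, because a success would give an aligned diamond. By Lemma \ref{lem_count},
$$\frac{|\Omega_{\rm e}|}{|\Omega|}\leq\exp\Big(o(hM)-\frac{hM}{3t\cdot t!}\Big),$$
which tends to zero.
\end{proof}

\section{Polytopes which force torsion}\label{sec_forcing}

We now combine the two preceding sections. The passage from rectangles to facets uses the exponential lifting which realizes Scarf complexes in \cite{BPS}.

\begin{lemma}\label{lem_lift}
Let $S$ be a generic set which has more than four points and contains a diamond. There is a simplicial $4$-polytope, with vertices indexed by a subset of $S$, in which every diamond of $S$ spans a facet.
\end{lemma}
\begin{proof}
Map $(x,y)\in S$ to $(100^x,100^{-x},100^y,100^{-y})\in\R^4$. Given a diamond, rescale the four coordinates so that the maximum of each on the diamond is $1$. Its four points then differ from the standard basis vectors by at most $1/100$ in each coordinate. They are linearly independent, and the linear functional which equals $1$ on all of them has all its coefficients greater than $1/2$. Any other point of $S$ has positive coordinates, one of which is at least $100$, so the functional exceeds $1$ there. Thus the diamond spans a facet of the convex hull. These strict inequalities survive a small perturbation into general position, which makes the convex hull simplicial.
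\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume that $A\neq0$. For each prime $p$ dividing $|A|$, choose $a$ and $r$ such that $A_p$ embeds in $(\Z/p^a)^r$. Let $S_p$ be the set given by Theorem \ref{thm_ramsey} for $n$ and $q=p^{an}$. Form a generic set $S$ from $r+\binom n2$ translates of each $S_p$, placed far apart along the diagonal. A diamond in one of the translates is then a diamond in $S$.

Let $K$ be the polytope of Lemma \ref{lem_lift}, and let $K^*$ be its dual. Put $P=K^*\times\Delta^{n-4}$, and let $Q$ be obtained from $P$ by cutting off all its vertices.

Let $\lambda$ be any $\mathcal R$-characteristic function on $Q$, and fix $p$. Each vertex $u$ of $K$ determines a facet of $Q$, and hence a vector $\lambda_u$. To the other points of $S$ we assign arbitrary nonzero vectors. Rescale each vector to an element $\xi_u\in\Z_p^n$ whose first unit coordinate equals $1$. By Lemma \ref{lem_stable}, we may perturb the other coordinates so that $\xi$ is injective, while $\sat{\xi_u,\xi_v}_q=\sat{\lambda_u,\lambda_v}_q$ for all edges $uv$ of $K$.

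Each translate of $S_p$ contains an aligned diamond. Its four vectors are congruent modulo $q$, so they are normalized in the same coordinate. For two of its points $u$ and $v$, the primitive vector $p^{-\nu(u,v)}(\xi_v-\xi_u)$ vanishes in that coordinate. Together with $\xi_u$, it is therefore a basis of a direct summand of $\Z_p^n$. So $\sat{\lambda_u,\lambda_v}_q$ is generated by $\xi_u\bmod q$ and $d(u,v)$, and it is the same subgroup $\Gamma\cong(\Z/q)^2$ for all six pairs.

The diamond is a vertex of $K^*$, and we choose a vertex of $P$ over it. A $2$-face of $P$ through this vertex lies in $n-2$ of the $n$ facets which meet there. At least two of these facets belong to the diamond. Hence the vertex is $q$-degenerate. Different translates give different vertices, so $H^{2n-3}(X(Q,\lambda))$ contains $A_p$ by Proposition \ref{prop_cuts}. This holds for every $p$ dividing $|A|$, which completes the proof.
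\end{proof}

\section{A local-global principle for torsion}\label{sec_local_global}

In this section, $Q$ is an arbitrary simple $n$-polytope with $m$ facets. We first show that the $p$-torsion is a locally constant function of $\lambda$ in the $p$-adic topology. We then combine the primes by a sieve.

\subsection{Continuity}

\begin{lemma}\label{lem_finite_level}
Let $q$ be a prime power. Up to isomorphism, the ring $H^*(X(Q,\lambda);\Z/q)$ depends only on $Q$ and the images of the lattices $N_E$ in $N/q^{2n+3}N$.
\end{lemma}
\begin{proof}
All cohomology in this proof has coefficients in $\Z/q$, and relative groups are those of mapping cones. The barycentric subdivision of $Q$ exhibits $X(Q,\lambda)$ as the homotopy colimit of the tori $T/T_E$ over the face poset; see \cite{WZZ,Fr}. The torus $T/T_E$ is naturally homotopy equivalent to the classifying space $BL_E$. So we may work with the spaces
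$$X=\operatorname{hocolim}_E BL_E,\qquad X_a=\operatorname{hocolim}_E B(L_E/q^aL_E)\quad(a\geq1),$$
which come with maps $X\to X_{a+1}\to X_a$.

The cohomology of the group $\Z/q^a$ is $\Z/q$ in each degree. Its pullback to either $\Z/q^{a+1}$ or $\Z$ is an isomorphism in degrees $0$ and $1$, and is zero in higher degrees. Let $L$ be any lattice. By the K\"unneth formula, $H^*(B(L/q^aL))\to H^*(BL)$ is surjective, and its kernel maps to zero in $H^*(B(L/q^{a+1}L))$. Hence the map
$$H^*(B(L/q^aL),BL)\to H^*(B(L/q^{a+1}L),BL)$$
is zero.

It follows that $H^*(X_a,X)\to H^*(X_{a+1},X)$ is zero on the first page of the spectral sequence of the skeletal filtration. This spectral sequence has $n+1$ columns, so the composite of $n+1$ such maps is zero. The exact sequences of the pairs now show that $H^*(X_{n+2})\to H^*(X)$ is surjective, and that its kernel maps to zero in $H^*(X_{2n+3})$. Therefore $H^*(X)$ is isomorphic to the image of $H^*(X_{n+2})\to H^*(X_{2n+3})$, which depends only on the stated data.
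\end{proof}

Let $U_p\subset\Z_p^{n\times m}$ be the set of matrices for which no $D_v$ vanishes. It is open and has Haar measure $1$, and the $\mathcal R$-characteristic functions are dense in it.

\begin{proposition}\label{prop_constant}
The isomorphism class of $\tau(X(Q,\lambda))_p$ extends to a locally constant function $\tau_p$ on $U_p$.
\end{proposition}
\begin{proof}
Near a point of $U_p$, the valuations of the $D_v$ are constant. By Lemma \ref{lem_exponent}, a single power $q>1$ of $p$ annihilates $\tau(X(Q,\lambda))_p$ for all integral $\lambda$ near this point. For such $\lambda$, we have
$$H^j(X;\Z/q)\cong(\Z/q)^{b_j}\oplus\tau^j(X)_p\oplus\tau^{j+1}(X)_p,$$
where the Betti number $b_j$ depends only on $Q$. By Lemmas \ref{lem_stable} and \ref{lem_finite_level}, the left side is constant on a smaller neighbourhood. Cancellation for finite abelian groups and induction on $j$ show that each $\tau^j(X)_p$ is constant there.
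\end{proof}

\subsection{Densities}
Let $\mathcal B\subset\R^{n\times m}$ be a nonempty bounded open box. The \emph{density in $\mathcal B$} of a set of integer matrices is the limit of its proportion among the integer points of the dilate $H\mathcal B$, as $H\to\infty$. Density without qualification refers to $\mathcal B=(-1,1)^{n\times m}$. For a finite graded abelian group $A$, let $\delta_p(A)$ be the Haar measure of the set $\{\tau_p\cong A_p\}\subset U_p$.

We use Ekedahl's sieve \cite{Ek}, in the form given by Poonen and Stoll \cite[Lemma 21]{PSt}. If $f$ and $g$ are relatively prime integer polynomials, then the upper density of the integer points at which $f$ and $g$ have a common prime factor greater than $x$ tends to zero as $x\to\infty$. The same then holds in any box, since every box lies in a cube centred at the origin.

\begin{theorem}\label{thm_density}
In every box, the $\mathcal R$-characteristic functions with $\tau(X(Q,\lambda))\cong A$ have density $\prod_p\delta_p(A)$. This product is positive if and only if all its factors are positive.
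\end{theorem}
\begin{proof}
The matrices at which some $D_v$ vanishes have density zero. By Proposition \ref{prop_constant}, the boundary of $\{\tau_p\cong A_p\}$ lies outside $U_p$, so it has measure zero. By the Chinese remainder theorem, the matrices with $\tau_p\cong A_p$ for all $p\leq x$ therefore have density $\prod_{p\leq x}\delta_p(A)$.

Let $x\geq|A|$. If the condition fails at a prime $p>x$, then $p$ divides two of the numbers $D_v(\lambda)$, by Lemma \ref{lem_exponent}. The $D_v$ are irreducible polynomials in different sets of variables, so they are pairwise relatively prime over every field. The sieve shows that the upper density of such matrices tends to zero as $x\to\infty$. This proves the formula.

Two of the $D_v$ have $O(p^{nm-2})$ common zeros over $\F_p$. Hence $\delta_p(A)=1-O(p^{-2})$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local_global}]
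Each of (2) and (3) implies (1). If (1) holds, then all the open sets $\{\tau_p\cong A_p\}$ are nonempty. By Theorem \ref{thm_density}, the density is positive in every box, which proves (3).

To prove (2), write $Q=\{x\mid a_i\cdot x+b_i\geq0,\ 1\leq i\leq m\}$. Since $Q$ is simple, small changes of the $a_i$ and $b_i$ preserve its combinatorial type. So we may assume that the $b_i$ are rational. Take a small box $\mathcal B$ around the matrix $(a_1,\dots,a_m)$. For a large integer $H$, some integral $\lambda\in H\mathcal B$ has $\tau(X(Q,\lambda))\cong A$. The inequalities $\lambda_i\cdot x+Hb_i\geq0$ define a rational polytope which is combinatorially equivalent to $Q$, and its toric variety is homeomorphic to $X(Q,\lambda)$.

Finally, if $p\geq m$ and $\lambda_i=(1,i,\dots,i^{n-1})$, then every $D_v(\lambda)$ is a Vandermonde determinant prime to $p$. So $\tau(X(Q,\lambda))_p=0$.
\end{proof}

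\begin{example}
For an $m$-gon, the only torsion is $H^3(X)\cong C_Q$; see \cite[Section 4]{KMZ}. Its order is divisible by $p$ exactly when the $m$ lines $\sat{i}_p\subset\F_p^2$ coincide. These lines are independent and uniformly distributed. Hence the even toric orbifolds have density $\prod_p\big(1-(p+1)^{1-m}\big)$.
\end{example}

\section{Example: Duals of cyclic polytopes}\label{sec_cyclic}

We conclude by proving Theorem \ref{thm_cyclic}. We identify each face of $Q_n(m)$ with the set of indices of the facets containing it. By Gale's evenness condition \cite[Theorem 0.7]{Zie}, the vertices of $Q_{2d}(m)$ are the unions of $d$ disjoint pairs of cyclically consecutive indices. It also shows that $Q_n(m)$ has a facet of type $Q_{n-1}(m-1)$.

\subsection{Dimension four}

\begin{proof}[Proof of Theorem \ref{thm_cyclic}\,(1)]
By Theorem \ref{thm_local_global}, it suffices to avoid $p$-torsion for one prime $p$ at a time. List first the vertices $\{i,i+1,j,j+1\}$ with $i+2\leq j\leq m-1$, by increasing $j$ and then by increasing $i$. Then list the vertices $\{1,i,i+1,m\}$ with $2\leq i\leq m-2$, by increasing $i$. This is a retraction sequence. Its faces $E_k$ are found by checking which subsets of a vertex lie in an earlier vertex:
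$$\begin{array}{l|l}
b_k&E_k\\ \hline
\{1,2,3,4\}&Q_4(m)\\
\{1,2,j,j+1\},\ j\geq4&\{j+1\}\\
\{i,i+1,j,j+1\},\ i\geq2&\{i+1,j+1\}\\
\{1,i,i+1,m\}&\text{an edge or a vertex}
\end{array}$$
If $\dim E_k>0$, then $g_k$ is prime to $p$ exactly when the subspaces $\sat{E_k\cup\{i\}}_p$, for $i\in b_k\setminus E_k$, span $\F_p^4$.

Let $e_1,\dots,e_4$ be the standard basis. Put $f_l=e_1$ for even $l$, and $f_l=e_2$ for odd $l$. Define $\lambda_i=e_i$ for $i\leq4$, and
$$\lambda_{l+1}=\lambda_l+\epsilon_l\lambda_{l-1}+\epsilon_l^2f_l\qquad(l\geq4).$$
By Lemma \ref{lem_stable}, we can take $\epsilon_l$ to be so high a power of $p$ that the following holds whenever $I\subset\{1,\dots,l\}$ contains $l$ and indexes independent vectors. Replacing $l$ by $l+1$ preserves independence and the subspace $\sat I_p$. If $l-1\in I$, the same is true of replacing $l-1$ by $l+1$.

It follows by induction that, for $l\geq3$,
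$$\sat{l+1}_p=\sat{e_4}_p,\qquad\sat{l,l+1}_p=\sat{e_3,e_4}_p,\qquad\sat{l-1,l,l+1}_p=\sat{e_3,e_4,f_l}_p.$$
The first two formulas settle the second row of the table. For the third row, repeated replacements give
\begin{align*}
\sat{i,i+1,j+1}_p&=\sat{i,i+1,i+2}_p=\sat{e_3,e_4,f_{i+1}}_p,\\
\sat{i+1,j,j+1}_p&=\sat{i+1,i+2,i+3}_p=\sat{e_3,e_4,f_{i+2}}_p,
\end{align*}
and these two subspaces span $\F_p^4$. A small $p$-adic perturbation by integer vectors keeps all these subspaces and makes every $D_v$ nonzero. All the $g_k$ are then prime to $p$, and Lemma \ref{lem_exponent} applies.
\end{proof}

\subsection{Dimensions eight and higher}
Here we let $m$ tend to infinity, which leads to valued fields with large value groups. Let $K$ be a nontrivially valued field with valuation ring $\OO$ and residue field $\F_p$. We write the valuation multiplicatively and give $K^n$ the maximum norm. For a subspace $W\subset K^n$, the module $W\cap\OO^n$ is a direct summand of $\OO^n$. Its image in $\F_p^n$, the \emph{reduction} of $W$, has the same dimension as $W$. The distance $\dist(x,W)$ is attained, and it is the maximum of $|f(x)|$ over the functionals $f$ with coefficients in $\OO$ which vanish on $W$.

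We need two standard facts. First, every valued field has a maximally complete extension with the same residue field. Secondly, let $K'$ be a valued extension of a maximally complete field $K$. Then every finite-dimensional $K$-subspace of $K'$ has a \emph{separated} basis $(v_j)$, meaning that $|\sum a_jv_j|=\max|a_jv_j|$ for all $a_j\in K$. The second fact goes back to Baur; see \cite[Chapter 12]{HHM}.

\begin{lemma}\label{lem_best}
Suppose that $K$ is maximally complete. Let $x_1,x_2,\ldots\in K^n$, and let $d<n$. There are an infinite set $I$ of indices and a $d$-dimensional subspace $U$ such that, for every subspace $W$ of dimension at most $d$, the inequality
$$\dist(x_i,U)\leq\dist(x_i,W)$$
fails for at most $\binom n2$ indices $i\in I$.
\end{lemma}
\begin{proof}
Let $K'$ be the ultrapower of $K$ along a nonprincipal ultrafilter on the indices. Its residue field is $\F_p$, and the sequence $(x_i)$ defines a vector $x\in (K')^n$. For a functional $f$ on $K^n$, put $\|f\|=|f(x)|$. Applying the second fact to the span of the coordinates of $x$, we find a basis $f_1,\dots,f_n$ of the dual of $K^n$ with
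\begin{equation}\label{eq_separated}
\Big\|\sum a_jf_j\Big\|=\max_j|a_j|\,\|f_j\|\qquad(a_j\in K).
\end{equation}
Some of the $\|f_j\|$ may be zero.

We can arrange that the $f_j$ form a basis of the dual of $\OO^n$. Scale each $f_j$ so that its largest coefficient is a unit. Choose one for which $\|f_j\|$ is least, and use a unit coefficient of it to clear the same coefficient of all the others. This preserves \eqref{eq_separated}. Repeating the process with the remaining functionals, we obtain, up to permutations, an integral triangular matrix with units on the diagonal. Renumber so that $\|f_1\|\geq\dots\geq\|f_n\|$.

If $j\neq l$ and both $\|f_j\|$ and $\|f_l\|$ are nonzero, then their ratio does not belong to $|K^\times|$. Otherwise, since $K'$ and $K$ have the same residue field, some $a\in K$ would satisfy $\|f_j-af_l\|<\|f_j\|$, contrary to \eqref{eq_separated}. We can therefore choose the elements of $I$ one at a time so that
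\begin{itemize}
\item $|f_1(x_i)|\geq\dots\geq|f_n(x_i)|$, with $f_j(x_i)=0$ exactly when $\|f_j\|=0$, and
\item each ratio $|f_j(x_i)|/|f_l(x_i)|$ of nonzero terms, with $j\neq l$, is an injective function of $i\in I$.
\end{itemize}
Let $U$ be the common kernel of $f_{d+1},\dots,f_n$. Then $\dist(x_i,U)=|f_{d+1}(x_i)|$ for $i\in I$.

The integral functionals vanishing on $W$ reduce to a space of dimension at least $n-d$. So one of them, say $f=\sum a_jf_j$, has a unit coefficient $a_j$ with $j\leq d+1$. For all but at most $\binom n2$ indices $i\in I$, the nonzero terms $a_jf_j(x_i)$ have distinct absolute values. For these indices, $\dist(x_i,W)\geq|f(x_i)|\geq|f_{d+1}(x_i)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cyclic}\,(2)]
Suppose that the assertion fails. We apply Proposition \ref{prop_KMZ} and pass to an $8$-dimensional face. This gives, for infinitely many $m$, an $\mathcal R$-characteristic function on $Q_8(m)$ such that $|C_E|$ is prime to $p$ for every face $E$.

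Write $x_i=\lambda_{3i}$ and $y_i^\pm=\lambda_{3i\pm1}$, and let $J$ be a set of four positive integers. When $m$ is large, $\{3i\mid i\in J\}$ is a face of $Q_8(m)$. Its facets are obtained by adjoining an index $3s\pm1$ with $s\in J$. Hence the reductions of the eight subspaces
$$V_s^\pm=\operatorname{span}\big(\{x_i\mid i\in J\}\cup\{y_s^\pm\}\big)\qquad(s\in J)$$
span $\F_p^8$. For each $J$, this is a first order statement about finitely many vectors over the $p$-adically valued field $\Q$. Take a nonprincipal ultraproduct over $m$, and then a maximally complete extension $K$ with residue field $\F_p$. We obtain infinite sequences $x_i,y_i^\pm\in K^8$ for which the statement holds for every $J$.

Let $I$ and $U$ be given by Lemma \ref{lem_best} with $d=4$. After passing to an infinite subset of $I$, the reductions of $U+Kx_i$ and $U+Kx_i+Ky_i^\pm$ are subspaces $F$ and $G^\pm$ which do not depend on $i\in I$. Both $G^+$ and $G^-$ contain $F$ with codimension at most one, so
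$$\dim(G^++G^-)\leq\dim F+2\leq7.$$

We now choose $J\subset I$ such that
\begin{equation}\label{eq_generic}
\dist(x_i,U)\leq\dist(x_i,W),\qquad W=\operatorname{span}\big(\{x_j\mid j\in J\setminus\{i\}\}\cup\{y_s^\pm\}\big),
\end{equation}
for all distinct $i,s\in J$ and both signs. This is possible, because Lemma \ref{lem_best} shows that only $O(H^3)$ of the quadruples among the first $H$ elements of $I$ violate \eqref{eq_generic}.

Let $v\in V_s^\pm\cap\OO^8$, and write $v=\sum_{i\in J\setminus\{s\}}a_ix_i+v'$ with $v'\in Kx_s+Ky_s^\pm$. With $W$ as in \eqref{eq_generic}, we have
$$\dist(a_ix_i,U)\leq\dist(a_ix_i,W)=\dist(v,W)\leq1.$$
So $a_ix_i$ is congruent modulo $U$ to a vector $v_i\in\OO^8$, whose reduction lies in $F$. The integral vector $v-\sum v_i$ belongs to $U+Kx_s+Ky_s^\pm$, so its reduction lies in $G^\pm$. Hence the reduction of $v$ lies in $G^\pm$. The reductions of all eight subspaces $V_s^\pm$ therefore lie in $G^++G^-\neq\F_p^8$, which is a contradiction.
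\end{proof}

\end{document}
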